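\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}

\begin{document}

\title{A Weighted Holroyd--Talbot Theorem\\ at the Exact Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conjectures of Holroyd--Talbot and of Borg predict that if every maximal member of a hereditary family has at least $2r$ elements, then a star is a largest intersecting family of its $r$-element members. We prove this for all hereditary families, at the exact threshold $2r$, when each set is counted once for every maximal member containing it. The predicted extension to unions of levels and the predicted uniqueness of stars also hold. The unweighted conjectures follow whenever the multiplicities are constant, for example when distinct maximal members share fewer than $r$ elements. We do not settle them in general. These results come from a simultaneous form of the Erd\H{o}s--Ko--Rado theorem: for every intersecting family of $r$-sets there is a single convex combination of stars which is at least as large as the family inside every set of size at least $2r$. The proof uses a random evolution of set families to pass, without loss, from uniform measures on $r$-sets to product measures.
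\end{abstract}

\section{Introduction}

Holroyd and Talbot \cite{holroyd-talbot} conjectured in 2005 that if all maximal independent sets of a graph have at least $2r$ vertices, then the family $\cH$ of its independent sets satisfies the \emph{star inequality}
\begin{equation}\label{star}
|\cF|\leq \max_u\, \#\{A\in\cH : |A|=r,\ u\in A\}
\end{equation}
for every intersecting family $\cF$ of $r$-element members of $\cH$. For a graph without edges this is the theorem of Erd\H{o}s, Ko and Rado \cite{ekr}, so $2r$ cannot be lowered. Borg \cite{borg} extended the conjecture to every hereditary family $\cH$ with $\mu(\cH)\geq 2r$. Here $\mu(\cH)$ is the least size of a \emph{base}, that is, of a maximal member of $\cH$.

Borg \cite{borg} in 2009 proved (\ref{star}) when $\mu(\cH)$ exceeds a cubic function of $r$. Roughly, the sizes of the levels of $\cH$ and of its links then grow so quickly that the sets containing any given pair of points are negligible compared with a largest star. An intersecting family with no common point is covered by few such pairs, and is therefore small. Kupavskii \cite{kupavskii} used spread approximations to weaken the assumption to $\mu(\cH)\geq Cr\log r$. When $\mu(\cH)$ is close to $2r$ the levels no longer grow quickly, and the published results need special structure. They cover, for instance, shifted families \cite{borg} and sequentially Cohen--Macaulay graphs with an isolated vertex \cite{woodroofe}; the survey \cite{hurlbert} lists many more cases.

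The analogue of (\ref{star}) with no restriction on the sizes of the sets is Chv\'atal's conjecture. It was recently proved by Chang, Liu and Liu \cite{chang-liu-liu}; see also \cite{ellis-filmus-friedgut}. Their theorem allows any weights which decrease under inclusion. A weight carried by the $r$-sets alone is not of this kind. One can pass to the sets containing a member of $\cF$ and use a product measure, but this loses too much. For example, a star in $\binom{[2r]}{r}$ has density $1/2$, while for large $r$ only about a quarter of all subsets of $[2r]$ contain one of its members.

In this paper we give a way of passing to product measures which loses nothing. Write $m(A)$ for the number of bases of $\cH$ containing $A$. We prove that for every hereditary family with $\mu(\cH)\geq 2r$, and every $\cF$ as above,
\begin{equation}\label{weightedstar}
\sum_{A\in\cF} m(A)\ \leq\ \max_u \sum_{\substack{A\in\cH\\ |A|=r,\ u\in A}} m(A).
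\end{equation}
The bases may also be given arbitrary positive weights. In particular a star is optimal for the measure obtained by choosing a base at random and then a random $r$-subset of it. Inequality (\ref{weightedstar}) falls short of the full conjectures, since it coincides with (\ref{star}) only when $m$ is constant on the $r$-sets of $\cH$. It does prove them whenever distinct bases share fewer than $r$ points, however the bases are arranged. To our knowledge it is the first sharp star inequality for the $r$-sets of an arbitrary hereditary family which holds in the whole conjectured range.

The paper is arranged as follows. Section~\ref{slices} fixes notation, and Section~\ref{product} contains the one fact about product measures that we need. In Section~\ref{main} we prove the Erd\H{o}s--Ko--Rado theorem for mixtures of slices. The proof lets an intersecting family grow or shrink according to a sequence of bits. The rule is defined on the whole ground set, while its effect is estimated on each base separately. Section~\ref{unique} treats the case of equality, and Section~\ref{hereditary} draws the consequences for hereditary families and graphs.

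\section{Hereditary families and slices}
\label{slices}

All sets are subsets of a finite ground set $E$. We write $X+u$ for $X\cup\{u\}$, $X-x$ for $X\setminus\{x\}$, and $[T]$ for $\{1,\dots,T\}$. Two families $\cF$ and $\cG$ are \emph{cross-intersecting} if every member of $\cF$ meets every member of $\cG$. A family is \emph{intersecting} if it is cross-intersecting with itself. The \emph{star} of a family at a point $u$ consists of all its members containing $u$.

A family $\cH$ is \emph{hereditary} if it contains all subsets of its members. We let $\cH^{(k)}$ be the family of its $k$-element members and put $\cH^{(S)}=\bigcup_{k\in S}\cH^{(k)}$. The independent sets of a graph form a hereditary family, whose bases are the maximal independent sets.

Fix an integer $r\geq 1$, and let $\cP$ be the family of all non-empty subsets of $E$ with at most $r$ elements. By a \emph{slice} we mean a family
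\[
\sigma=\binom{B}{k},\qquad B\subset E,\quad |B|\geq 2r,\quad 1\leq k\leq r .
\]
We call $B$ its \emph{support} and $k$ its \emph{level}. Any two members of a slice are joined by a sequence of \emph{exchanges} $Y\mapsto Y-u+y$, where $u\in Y$ and $y\in B\setminus Y$. For $\cF\subset\cP$ and $u\in E$ put
\[
d_\sigma(\cF)=\frac{|\cF\cap\sigma|}{|\sigma|},\qquad
p_\sigma(u)=\begin{cases} k/|B| & \text{if } u\in B,\\ 0 & \text{if } u\notin B.\end{cases}
\]
Thus $p_\sigma(u)$ is the density in $\sigma$ of the star at $u$, and $p_\sigma(u)\leq 1/2$.

A \emph{mixture of slices} is a weight
\[
w(\cF)=\sum_{\sigma\in\Sigma}c_\sigma\, d_\sigma(\cF),
\]
where $\Sigma$ is a non-empty collection of slices and all $c_\sigma$ are positive. The supports may overlap in any way. The sets of positive weight form the family $\bigcup\Sigma$, and the largest weight of a star is
\[
s(w)=\max_{u\in E}\ \sum_{\sigma\in\Sigma}c_\sigma\,p_\sigma(u).
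\]

\section{Product measures}
\label{product}

The \emph{product measure} on the subsets of $[T]$ with biases $p(1),\dots,p(T)$ is the law of a random set which contains each $t$ independently with probability $p(t)$.

The next lemma is a special case of Kleitman's conjecture, proved in \cite{chang-liu-liu}, and we claim no novelty for it. This case needs only Parseval's identity, so we include the argument. The idea of charging a Fourier coefficient to the largest element of its index set is Kahn's; see \cite{fkkk,ellis-filmus-friedgut}.

\begin{lemma}\label{cube}
For each $\sigma$ in a finite index set let $c_\sigma>0$, and let $\pi_\sigma$ be a product measure on the subsets of $[T]$ with biases $q_\sigma(t)\leq 1/2$. Suppose that $\sum_\sigma c_\sigma q_\sigma(t)\leq s$ for every $t\in[T]$. Then every intersecting family $\cU$ of subsets of $[T]$ satisfies
\[
\sum_\sigma c_\sigma\,\pi_\sigma(\cU)\leq s .
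\]
\end{lemma}

\begin{proof}
We may assume that $\cU$ is closed under taking supersets. For $\xi\subset[T]$ let $h(\xi)=1$ if $\xi\in\cU$, let $h(\xi)=-1$ if $[T]\setminus\xi\in\cU$, and let $h(\xi)=0$ otherwise. The first two cases exclude each other because $\cU$ is intersecting. Expand $h=\sum_{I\subset[T]}\hat h(I)\chi_I$, where $\chi_I(\xi)=(-1)^{|I\cap\xi|}$. Then $\hat h(\emptyset)=0$ and $\sum_I\hat h(I)^2\leq 1$.

Let $\xi$ be a uniformly random subset of $[T]$. For a fixed $R\subset[T]$, the conditional expectation of $h$ given $\xi\cap R$ is $h_R=\sum_{I\subset R}\hat h(I)\chi_I$. It equals $1$ when $\xi\cap R\in\cU$, and it equals $-1$ when $R\setminus\xi\in\cU$. These two events are disjoint and equally likely, so
\[
2\,\Pro(\xi\cap R\in\cU)\leq \Ex\, h_R^2=\sum_{\emptyset\neq I\subset R}\hat h(I)^2 .
\]
Now choose $R$ independently of $\xi$, from the product measure with biases $2q_\sigma(t)\leq 1$. Then $\xi\cap R$ has law $\pi_\sigma$, and we obtain
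\[
2\pi_\sigma(\cU)\leq\sum_{I\neq\emptyset}\hat h(I)^2\prod_{t\in I}2q_\sigma(t)
\leq 2\sum_{I\neq\emptyset}\hat h(I)^2\,q_\sigma(\max I).
\]
Multiplying by $c_\sigma/2$ and summing over $\sigma$ gives the lemma.
\end{proof}

\section{Erd\H{o}s--Ko--Rado for mixtures of slices}
\label{main}

Our main result is the following.

\begin{theorem}\label{mixture}
Let $w$ be a mixture of slices. Then $w(\cF)\leq s(w)$ for every intersecting family $\cF\subset\cP$.
\end{theorem}

By duality, one choice of centres serves for all slices at the same time:

\begin{corollary}\label{local}
Let $\cF$ be an intersecting family of subsets of $E$ of size at most $r$. There is a probability measure $\lambda$ on $E$ such that
\[
\Bigl|\cF\cap\binom{B}{k}\Bigr|\leq\lambda(B)\binom{|B|-1}{k-1}
\]
for every $B\subset E$ with $|B|\geq 2r$ and every $1\leq k\leq r$.
\end{corollary}

\begin{proof}[Proof of Corollary]
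Consider the matrix with entries $p_\sigma(u)-d_\sigma(\cF)$, whose rows are indexed by all slices and whose columns are indexed by $E$. By Theorem~\ref{mixture}, every convex combination of the rows has a non-negative entry. By the minimax theorem, some convex combination $\lambda$ of the columns has only non-negative entries. For $\sigma=\binom{B}{k}$ this says that $d_\sigma(\cF)\leq\lambda(B)\,k/|B|$.
\end{proof}

To prove the theorem we introduce two operations on families. Let $\cF\subset\cP$ be any family and let $u\in E$. For $X,Y\in\cP$ with $u\notin X$ and $u\in Y$ define
\begin{align*}
b_\cF(X,u)&=\#\{x\in X: X-x+u\notin\cF\},\\
a_\cF(Y,u)&=\#\{y\in E\setminus Y: Y-u+y\in\cF\}.
\end{align*}
Given a threshold $j\in\{0,1,\dots,r-1\}$, put
\begin{align*}
\cF^+_{u,j}&=\cF\cup\{X\in\cP: u\notin X,\ b_\cF(X,u)<|X|,\ b_\cF(X,u)\leq j\},\\
\cF^-_{u,j}&=\cF\setminus\{Y\in\cF: u\in Y,\ a_\cF(Y,u)\leq j\}.
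\end{align*}
The threshold will be chosen uniformly at random. Updating a set by comparing neighbour counts with one common random threshold is the device behind the evolving sets of Morris and Peres \cite{morris-peres}. Here each update uses only the exchanges of one point $u$, and it is split into a growing half and a shrinking half. The two halves are compatible in the following sense.

\begin{lemma}\label{cross}
If $\cF,\cG\subset\cP$ are cross-intersecting, then so are $\cF^+_{u,j}$ and $\cG^-_{u,j}$.
\end{lemma}

\begin{proof}
Suppose that $X\in\cF^+_{u,j}$ and $Y\in\cG$ are disjoint. We show that $Y\notin\cG^-_{u,j}$. Since $X\notin\cF$, we have $u\notin X$ and $b_\cF(X,u)\leq j$, and the set
\[
X_0=\{x\in X: X-x+u\in\cF\}
\]
is non-empty. For $x\in X_0$ the set $X-x+u$ meets $Y$, so $u\in Y$.

Let $y\in E\setminus Y$ satisfy $Y-u+y\in\cG$. For each $x\in X_0$ the sets $X-x+u$ and $Y-u+y$ meet, and their only possible common point is $y$. Hence $y\in X-x$ for each $x\in X_0$, that is, $y\in X\setminus X_0$. It follows that
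\[
a_\cG(Y,u)\leq|X\setminus X_0|=b_\cF(X,u)\leq j ,
\]
so $Y$ is removed from $\cG$.
\end{proof}

The operations do not refer to any slice. To see their effect on a slice $\sigma$, we grow with probability $p_\sigma(u)$ and shrink otherwise. The expected change of density is
\[
\delta_\sigma(\cF;u,j)=p_\sigma(u)\,d_\sigma(\cF^+_{u,j})+\bigl(1-p_\sigma(u)\bigr)\,d_\sigma(\cF^-_{u,j})-d_\sigma(\cF).
\]

\begin{lemma}\label{drift}
For every $\cF\subset\cP$, every slice $\sigma$ and every $u\in E$,
\[
\sum_{j=0}^{r-1}\delta_\sigma(\cF;u,j)\geq 0 .
\]
\end{lemma}

\begin{proof}
Let $\sigma=\binom{B}{k}$ and $n=|B|$. If $u\notin B$, then $p_\sigma(u)=0$ and shrinking removes no member of $\sigma$, so every term vanishes. Assume that $u\in B$. Call $(Y,X)$ a \emph{boundary pair} if $Y\in\sigma\cap\cF$ contains $u$, and $X=Y-u+y\notin\cF$ for some $y\in B\setminus Y$. Let $e$ be the number of boundary pairs. We count them in two ways, with $j$ uniformly distributed.

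Take $X\in\sigma\setminus\cF$ with $u\notin X$, and put $b=b_\cF(X,u)$. Then $X$ lies in exactly $k-b$ boundary pairs. If $b<k$, then $X$ belongs to $\cF^+_{u,j}$ with probability
\begin{equation}\label{gain}
1-\frac br\ \geq\ \frac{k-b}{k},
\end{equation}
because $k\leq r$. So growing adds on average at least $e/k$ members of $\sigma$.

Take $Y\in\sigma\cap\cF$ with $u\in Y$, and put $a=a_\cF(Y,u)$. Let $a'\leq a$ be the number of $y\in B\setminus Y$ with $Y-u+y\in\cF$. Then $Y$ lies in exactly $n-k-a'$ boundary pairs. It is removed with probability
\begin{equation}\label{loss}
\max\Bigl(0,\,1-\frac ar\Bigr)\ \leq\ \frac{n-k-a'}{n-k},
\end{equation}
because $n-k\geq r$. So shrinking removes on average at most $e/(n-k)$ members of $\sigma$.

The expected change in $|\cF\cap\sigma|$ is therefore at least
\[
\frac kn\cdot\frac ek-\frac{n-k}{n}\cdot\frac{e}{n-k}=0 . \qedhere
\]
\end{proof}

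\begin{proof}[Proof of Theorem~\ref{mixture}]
A \emph{schedule} of length $T$ is a sequence of pairs $(u_t,j_t)\in E\times\{0,\dots,r-1\}$, $t\in[T]$. Fix a schedule. For $\eta\subset[T]$ define $\cF_0(\eta)=\cF$ and
\[
\cF_t(\eta)=\begin{cases}
\cF_{t-1}(\eta)^+_{u_t,j_t}&\text{if } t\in\eta,\\
\cF_{t-1}(\eta)^-_{u_t,j_t}&\text{if } t\notin\eta.
\end{cases}
\]
If $\eta\cap\eta'=\emptyset$, then $\cF_t(\eta)$ and $\cF_t(\eta')$ are cross-intersecting for all $t$. Indeed, this holds for $t=0$. At each later step either both families shrink, or exactly one of them grows and Lemma~\ref{cross} applies.

Put
\[
\cU=\{\eta\subset[T]:\ \sigma\subset\cF_T(\eta)\text{ for some }\sigma\in\Sigma\}.
\]
Two slices $\binom{B}{k}$ and $\sigma'$, equal or not, are never cross-intersecting, since $|B\setminus Y|\geq r\geq k$ for any $Y\in\sigma'$. Hence $\cU$ is intersecting. For $\sigma\in\Sigma$ let $\pi_\sigma$ be the product measure on the subsets of $[T]$ with biases $p_\sigma(u_t)$. These biases are at most $1/2$, and $\sum_\sigma c_\sigma p_\sigma(u_t)\leq s(w)$ for every $t$. Lemma~\ref{cube} gives, for every schedule,
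\begin{equation}\label{schedule}
\sum_{\sigma\in\Sigma}c_\sigma\,\pi_\sigma\bigl(\{\eta:\sigma\subset\cF_T(\eta)\}\bigr)
\leq\sum_{\sigma\in\Sigma}c_\sigma\,\pi_\sigma(\cU)\leq s(w).
\end{equation}

We now average over schedules. Fix $\sigma=\binom{B}{k}\in\Sigma$. Choose the pairs $(u_t,j_t)$ independently and uniformly, and then choose $\eta$ according to $\pi_\sigma$. The families $\cF_t=\cF_t(\eta)$ form a Markov chain whose transition rule does not depend on $T$: pick $(u,j)$ uniformly, then grow with probability $p_\sigma(u)$ and shrink otherwise. Let $Z_t=d_\sigma(\cF_t)\in[0,1]$. By Lemma~\ref{drift},
\begin{equation}\label{submartingale}
\Ex(Z_{t+1}-Z_t\mid\cF_t)\geq 0 .
\end{equation}

Suppose that $0<Z_t<1$. As $\sigma$ is connected under exchanges, there are $Y\in\sigma\cap\cF_t$, $u\in Y$ and $y\in B\setminus Y$ with $X=Y-u+y\notin\cF_t$. We have $b_{\cF_t}(X,u)\leq k-1\leq r-1$, so growing with the pair $(u,r-1)$ adds $X$. This step has probability $k/(r|E||B|)$, and it increases the density by at least $1/|\sigma|$. Put $\varepsilon=k/(r|E||B||\sigma|^2)$. By (\ref{submartingale}) and $Z_t\geq 0$,
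\[
\Ex Z_{t+1}^2-\Ex Z_t^2\ \geq\ \Ex(Z_{t+1}-Z_t)^2\ \geq\ \varepsilon\,\Pro(0<Z_t<1).
\]
The left-hand sides telescope to at most $1$. Consequently $\Pro(0<Z_T<1)\to 0$ as $T\to\infty$. Using (\ref{submartingale}) again, we get
\[
\Pro(Z_T=1)\ \geq\ \Ex Z_T-\Pro(0<Z_T<1)\ \geq\ d_\sigma(\cF)-o(1).
\]

The event $Z_T=1$ is the event $\sigma\subset\cF_T(\eta)$. So the average over all schedules of the left-hand side of (\ref{schedule}) is at least $w(\cF)-o(1)$. Letting $T\to\infty$ proves the theorem.
\end{proof}

\begin{remark}
1. The bound $|B|\geq 2r$ is best possible. For $r\geq 2$ the family of all $r$-subsets of a $(2r-1)$-set is intersecting and larger than each of its stars.

2. For a single slice the theorem is the Erd\H{o}s--Ko--Rado theorem, which the proof derives from its analogue for product measures. Deductions in the opposite direction, by adding many dummy points, are standard; see for example \cite{dinur-safra}.

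3. Applying the Erd\H{o}s--Ko--Rado theorem to each slice separately gives only $w(\cF)\leq\sum_\sigma c_\sigma\max_u p_\sigma(u)$. Theorem~\ref{mixture} moves the maximum outside the sum. This is possible because all slices use the same schedule, and a slice never needs the bit at time $t$ unless $u_t$ lies in its support.
\end{remark}

\section{Proof of the uniqueness of stars}
\label{unique}

When $|B|=2r$, any choice of one set from each complementary pair in $\binom{B}{r}$ is an intersecting family as large as a star. So uniqueness needs a further hypothesis.

\begin{theorem}\label{strict}
Let $w$ be a mixture of slices satisfying one of the following conditions.
\begin{itemize}
\item[\rm(a)] Every slice in $\Sigma$ has a support with more than $2r$ elements.
\item[\rm(b)] Every point in the support of some slice in $\Sigma$ lies in the support of a slice in $\Sigma$ of level less than $r$.
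\end{itemize}
If $\cF\subset\bigcup\Sigma$ is intersecting and $w(\cF)=s(w)$, then $\cF$ is a star of $\bigcup\Sigma$.
\end{theorem}

\begin{proof}
Fix a pair $(u,j)$. Repeat the proof of Theorem~\ref{mixture} with $(u_1,j_1)=(u,j)$, choosing only the later pairs at random. Inequality (\ref{schedule}) holds for every schedule, and (\ref{submartingale}) holds for $t\geq 1$. Since $\Ex Z_1=d_\sigma(\cF)+\delta_\sigma(\cF;u,j)$, we obtain
\[
w(\cF)+\sum_{\sigma\in\Sigma}c_\sigma\,\delta_\sigma(\cF;u,j)\leq s(w).
\]
So the sum is non-positive for every $(u,j)$. Together with Lemma~\ref{drift} this forces
\begin{equation}\label{zero}
\sum_{\sigma\in\Sigma}c_\sigma\,\delta_\sigma(\cF;u,j)=0\qquad\text{for all } u \text{ and } j,
\end{equation}
and it forces equality in Lemma~\ref{drift} for every $\sigma\in\Sigma$ and every $u$. Hence every instance of (\ref{gain}) and (\ref{loss}) for $\cF$ and a slice in $\Sigma$ is an equality.

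We claim that some slice $\sigma=\binom{B}{k}\in\Sigma$ with $\sigma\cap\cF\neq\emptyset$ has the following two properties for every $u\in B$.
\begin{itemize}
\item[(i)] If $Y\in\sigma\cap\cF$ contains $u$, then either all or none of the sets $Y-u+y$, $y\in B\setminus Y$, belong to $\cF$.
\item[(ii)] If $X\in\sigma\setminus\cF$ does not contain $u$, then either all or none of the sets $X-x+u$, $x\in X$, belong to $\cF$.
\end{itemize}

First let $\sigma\in\Sigma$ be any slice with $n-k>r$, where $n=|B|$, and consider equality in (\ref{loss}). If $a'=n-k$, then $a>r$ and $Y$ is never removed. Otherwise $a/r=a'/(n-k)\leq a/(n-k)$, so $a=0$ and $Y$ is always removed. Thus (i) holds, and $\sigma\cap\cF^-_{u,j}$ does not depend on $j$.

In case (a) this applies to all slices in $\Sigma$. The families $\cF^+_{u,j}$ increase with $j$, so every $\delta_\sigma(\cF;u,j)$ is non-decreasing in $j$. By (\ref{zero}) each of them is constant in $j$. Therefore $\sigma\cap\cF^+_{u,0}=\sigma\cap\cF^+_{u,r-1}$ for $u\in B$, which is (ii). Any slice meeting $\cF$ will now do, and there is one because $s(w)>0$.

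In case (b) we first show that $\cF$ meets a slice in $\Sigma$ of level less than $r$. If not, then $\cF$ consists of $r$-sets. Let $w'$ be the part of $w$ coming from the slices of level $r$. Theorem~\ref{mixture} and (b) give $w(\cF)=w'(\cF)\leq s(w')<s(w)$, a contradiction. So let $\sigma\in\Sigma$ meet $\cF$ and have level $k<r$. Then $n-k>r$, which gives (i). Equality in (\ref{gain}) says that $b/r=b/k$ whenever $b<k$. Hence $b\in\{0,k\}$, which is (ii). The claim is proved.

Since $\sigma$ is not intersecting, it is not contained in $\cF$. By connectivity there is a point $u\in B$ for which
\[
\cG=\{Y\in\sigma\cap\cF:\ u\in Y,\ Y-u+y\notin\cF\text{ for some } y\in B\setminus Y\}
\]
is non-empty. Take any $Y\in\cG$, $x\in Y-u$ and $y\in B\setminus Y$. By (i), the set $X=Y-u+y$ is not in $\cF$. As $X-y+u=Y\in\cF$, property (ii) shows that $Y'=X-x+u=Y-x+y$ is in $\cF$. Moreover $Y'-u+x=X\notin\cF$, so $Y'\in\cG$. Thus $\cG$ is closed under the exchanges which keep $u$, and it is the whole star of $\sigma$ at $u$.

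If $A\in\cP$ does not contain $u$, then $B\setminus(A+u)$ has at least $r-1\geq k-1$ elements, so $A$ is disjoint from a member of $\cG$. Hence all members of $\cF$ contain $u$. Every member of $\bigcup\Sigma$ has positive weight and $w(\cF)=s(w)$, so $\cF$ is the whole star of $\bigcup\Sigma$ at $u$.
\end{proof}

\section{Proof of the weighted star inequality for hereditary families}
\label{hereditary}

We begin with the condition under which our weights can be made constant.

\begin{definition}
A hereditary family $\cH$ is \emph{evenly covered at level $k$} if there are numbers $\gamma_B\geq 0$, indexed by the sets $B\in\cH$ with $|B|\geq\mu(\cH)$, such that $\sum_{B\supset A}\gamma_B=1$ for every $A\in\cH^{(k)}$.
\end{definition}

This holds if all members of $\cH^{(k)}$ lie in the same number of bases. In particular it holds if distinct bases share fewer than $k$ points.

For intersecting families, the full conjecture of \cite{borg} reads as follows.

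\begin{conjecture}[Borg]\label{borgconj}
Let $\cH$ be a hereditary family with $\mu(\cH)\geq 2r$, and let $r\in S\subset[r]$. Then some star is a largest intersecting subfamily of $\cH^{(S)}$. Unless $\mu(\cH)=2r$ and $S=\{r\}$, every largest intersecting subfamily is a star.
\end{conjecture}

The Holroyd--Talbot conjecture is the case in which $S=\{r\}$ and $\cH$ consists of the independent sets of a graph. With multiplicities, both assertions are true.

\begin{theorem}\label{weighted}
Let $\cH$ and $S$ be as in Conjecture~\ref{borgconj}. Give every base $B$ a weight $\gamma_B>0$, and give $A\in\cH^{(S)}$ the weight $\sum_{B\supset A}\gamma_B$, where the sum is over bases. Then some star is a heaviest intersecting subfamily of $\cH^{(S)}$. Unless $\mu(\cH)=2r$ and $S=\{r\}$, every heaviest intersecting subfamily is a star.
\end{theorem}

Taking $S=\{r\}$ and all $\gamma_B=1$ gives (\ref{weightedstar}). The same argument gives the following unweighted statement.

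\begin{corollary}\label{even}
Conjecture~\ref{borgconj} holds if $\cH$ is evenly covered at every level $k\in S$. In particular, the Holroyd--Talbot conjecture holds, including its uniqueness assertion, for every graph in which all independent $r$-sets lie in equally many maximal independent sets. This includes every graph in which distinct maximal independent sets share fewer than $r$ vertices.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{weighted} and Corollary~\ref{even}]
In both situations we have numbers $\gamma_{B,k}\geq 0$, for $k\in S$ and $B\in\cH$ with $|B|\geq\mu(\cH)$, such that each $A\in\cH^{(k)}$ has weight $\sum_{B\supset A}\gamma_{B,k}>0$. In the corollary all these weights are equal to $1$. Let $\Sigma$ consist of the slices $\sigma=\binom{B}{k}$ with $\gamma_{B,k}>0$, and put $c_\sigma=\gamma_{B,k}|\sigma|$. The resulting mixture $w$ is the given weight, and $\bigcup\Sigma=\cH^{(S)}$. Theorem~\ref{mixture} shows that a star is optimal.

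If $\mu(\cH)>2r$, then condition (a) of Theorem~\ref{strict} holds. If $S$ contains some $k<r$, then every point of a member of $\cH$ lies in a member of $\cH^{(k)}$, and hence in the support of a slice in $\Sigma$ of level $k$. So condition (b) holds. In either case only stars are optimal.
\end{proof}

\begin{remark}
1. Every graph $G_0$ with independence number at most $r$ is an induced subgraph of a graph with $\mu=2r$ to which Corollary~\ref{even} applies. For each maximal independent set $I$ of $G_0$, add an independent set $P_I$ of $2r-|I|$ new vertices, joined to all vertices outside $I\cup P_I$. The maximal independent sets of the new graph are the sets $I\cup P_I$, and any two of them share fewer than $r$ vertices.

2. For an arbitrary hereditary family with $\mu(\cH)\geq 2r$, inequality (\ref{weightedstar}) gives (\ref{star}) up to the factor $\max m(A)/\min m(A)$, taken over $A\in\cH^{(r)}$. This factor cannot always be removed by changing the weights. For example, a family with just two bases, of size $2r$ and with at least $r$ common points, is not evenly covered at level $r$. The general unweighted conjecture therefore needs a further idea.
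\end{remark}

\begin{thebibliography}{99}

\bibitem{borg} P.~Borg, Extremal $t$-intersecting sub-families of hereditary families, \emph{J. London Math. Soc.} (2) \textbf{79} (2009), 167--185.

\bibitem{chang-liu-liu} F.~Chang, H.~Liu, M.~Liu, A proof of Chv\'atal's conjecture via a sharp correlation inequality, preprint, arXiv:2609.19123.

\bibitem{dinur-safra} I.~Dinur, S.~Safra, On the hardness of approximating minimum vertex cover, \emph{Ann. of Math.} (2) \textbf{162} (2005), 439--485.

\bibitem{ellis-filmus-friedgut} D.~Ellis, Y.~Filmus, E.~Friedgut, Chv\'atal's conjecture: a proof from The Book, preprint, arXiv:2609.28404.

\bibitem{ekr} P.~Erd\H{o}s, C.~Ko, R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} (2) \textbf{12} (1961), 313--320.

\bibitem{fkkk} E.~Friedgut, J.~Kahn, G.~Kalai, N.~Keller, Chv\'atal's conjecture and correlation inequalities, \emph{J. Combin. Theory Ser. A} \textbf{156} (2018), 22--43.

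\bibitem{holroyd-talbot} F.~Holroyd, J.~Talbot, Graphs with the Erd\H{o}s--Ko--Rado property, \emph{Discrete Math.} \textbf{293} (2005), 165--176.

\bibitem{hurlbert} G.~Hurlbert, A survey of the Holroyd--Talbot conjecture, arXiv:2501.16144.

\bibitem{kupavskii} A.~Kupavskii, Intersection theorems for uniform subfamilies of hereditary families, arXiv:2311.02246.

\bibitem{morris-peres} B.~Morris, Y.~Peres, Evolving sets, mixing and heat kernel bounds, \emph{Probab. Theory Related Fields} \textbf{133} (2005), 245--266.

\bibitem{woodroofe} R.~Woodroofe, Erd\H{o}s--Ko--Rado theorems for simplicial complexes, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 1218--1227.

\end{thebibliography}
\end{document}
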